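# Exact existence regions and stability of unstaggered-staggered solitons in two-component discrete nonlinear Schrödinger lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study single-peak solitons with one unstaggered and one staggered component in two coupled discrete nonlinear Schrödinger (DNLS) equations. The cross-phase-modulation coefficient is $\beta<0$, the mass ratio is $m$, and the chemical potentials are $\lambda$ and $\mu$. For $-1\le\beta<0$ and $m\ge|\beta|$, we find a necessary and sufficient condition for their existence, valid at any degree of discreteness. For $\beta<-1$, we prove that the existence region is bounded in $\mu$, and find both its boundaries asymptotically at large $|\lambda|$. Spectral stability is proved in an explicit domain which spans the whole existence interval in $\mu$. We also prove that an exact family of these solitons is subject to a splitting instability, with threshold $|\beta|=2m/(1+m^2)$ in the weakly discrete limit. The generalized Vakhitov-Kolokolov (VK) criterion does not detect this instability.

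## I. Introduction

DNLS equations describe light in waveguide arrays and Bose-Einstein condensates in deep optical lattices [1–3]. An attractive on-site nonlinearity supports unstaggered solitons, and a repulsive one supports staggered solitons, whose sign alternates from site to site. Two-component systems admit states that combine both structures. Related multigap states were studied in Ref. [4].

Malomed, Kaup and Van Gorder [5] showed that mixed solitons arise when two self-attractive fields repel each other. They used variational and Thomas-Fermi approximations, together with a numerical search seeded by the variational ansatz. They reported existence regions made of several branches, found nearly all the solitons to be stable, and located the stability boundary by means of the VK criterion. The same methods were later applied to twisted and two-dimensional states [6]. Sakaguchi and Malomed [7] considered a continuum system with effective masses of opposite signs. Their variational and numerical analysis showed that bound pairs may split, with the threshold at zero total mass. To our knowledge, the existence region on the lattice has not been determined rigorously.

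Our main objective is to determine this region. For $-1<\beta<0$ and $m\ge|\beta|$, a single-peak soliton exists *if and only if* $2/m<\mu<\mu_*(\lambda)$. Here $\mu_*$ is the point at which the staggered field bifurcates from the ordinary soliton. The region has no gaps or side branches, and it is larger than the computed one.

The model is introduced in Section II. Existence is treated in Section III, for $-1\le\beta<0$ (Theorem 1) and for $\beta<-1$ (Theorem 2). Stability and instability are proved in Section IV (Theorems 3 and 4). Section V lists the conclusions and what remains open. No numerical computations are used.

## II. The model

Let $(Ky)_n=y_n-\frac12(y_{n+1}+y_{n-1})$, so that $0\le K\le2$ on $\ell^2(\mathbb Z)$. The system of Ref. [5] is

$$
i\dot\phi=K\phi-(|\phi|^2+\beta|\psi|^2)\phi,\qquad 
i\dot\psi=m^{-1}K\psi-(|\psi|^2+\beta|\phi|^2)\psi. \tag{1}
$$

We put $\phi_n=e^{-i\lambda t}u_n$, $\psi_n=e^{-i\mu t}(-1)^nv_n$, and

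$$a=-\lambda,\qquad b=\mu-2/m,\qquad\gamma=-\beta,\qquad\kappa=1/m .$$

As in Ref. [5], these four parameters are positive throughout. The stationary equations are

$$
(K+a)u=Wu,\qquad(\kappa K+b)v=Vv,\qquad W=u^2-\gamma v^2,\quad V=\gamma u^2-v^2. \tag{2}
$$

The two potentials satisfy

$$
W-\gamma V=(1-\gamma^2)u^2,\qquad\gamma W-V=(1-\gamma^2)v^2. \tag{3}
$$

A *fundamental soliton* is a solution with $u,v\in\ell^2$ even, positive and nonincreasing. Monotonicity of an even sequence always refers to $n\ge0$. For a fundamental soliton, Eqs. (2) give

$$
W_0\ge a,\qquad W_n<1+a,\qquad b\le V_0<b+\kappa. \tag{4}
$$

We need three elementary facts. Define $p(a)>0$ by $\cosh p=1+a$, and call $s_n=\ln(y_n/y_{n+1})$ the *slopes* of a positive sequence $y$.

*Tail estimate.* Let $y\in\ell^2$ solve $(K+a)y=qy$, with $y_N>0$ and $|q_n|\le\delta<a$ for $n>N$. The maximum principle gives $y_n>0$ and $p(a-\delta)\le s_n\le p(a+\delta)$ for $n\ge N$. In particular, $s_n\to p(a)$ if $q_n\to0$.

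*Green's identity.* For $y,z\in\ell^2$,

$$
\sum_{n>N}(yKz-zKy)_n=\tfrac12(y_Nz_{N+1}-z_Ny_{N+1}). \tag{5}
$$

*Curvature identity.* Put $h_n[y]=y_n^2-y_{n-1}y_{n+1}$. If $(K+a)y=qy$, then

$$
h_n[y]-h_{n+1}[y]=2y_ny_{n+1}(q_n-q_{n+1}). \tag{6}
$$

For positive $y$, the inequality $h_n[y]>0$ means $s_n>s_{n-1}$. We call $y$ *log-concave* if $h[y]\ge0$.

Rigorous results for DNLS lattices are often obtained near the anti-continuum limit [8,9], also for coupled equations [10]. For one component, unimodal solitons were constructed variationally in Ref. [11]. That method does not apply directly here, because the two components enter the kinetic part of the Lagrangian with opposite signs. We use instead the classical sweeping argument, and degree-theoretic continuation from a one-component state, as in predator-prey systems [12,13]. The proof of stability relies on spectral separation for $J$-self-adjoint block operators, cf. Ref. [14].

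## III. Existence regions

### A. The single-component soliton and a comparison principle

We begin with auxiliary facts about the scalar equation. Their proofs are included to keep the paper self-contained.

**Lemma 1.** *For each $a>0$, the equation $(K+a)U=U^3$ has exactly one even, positive, nonincreasing solution in $\ell^2$. It depends smoothly on $a$, and $K+a-3U^2$ is invertible on even sequences. Its slopes satisfy $0<S_0<S_1<\dots<p$, and*

$$
a<U_0^2<1+a,\qquad U_0^2\le a(1+e^p),\qquad 2U_0U_1<1,\qquad e^{2S_0}\ge1+a. \tag{7}
$$

**Lemma 2.** *Let $u\in\ell^2$ be even, positive and nonincreasing, with slopes $s_n$. Suppose that $(K+a)u=\rho u^3$ and $\rho_nu_n^2\to0$. If $\rho$ is nonincreasing, then $s_n\ge S_n$ for all $n\ge0$. If $\rho$ is nondecreasing, then $s_n\le S_n$ for all $n\ge0$.*

*Proof of both lemmas. Step 1: bounds.* Let $U$ be any solution of the stated shape, and put $r=U_1/U_0=1+a-U_0^2$. By Eq. (6),

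$$h_n[U]=\sum_{j\ge n}2U_jU_{j+1}(U_j^2-U_{j+1}^2)>0\qquad(n\ge0).$$

Hence the slopes are positive and increase to $p$. The relation $h_1=(1-2U_0U_1)h_0$ gives $2U_0U_1<1$. Since $2U_jU_{j+1}=(U_j^2+U_{j+1}^2)/\cosh S_j$, we also have

$$U_0^4/(1+a)\le U_0^2(1-r^2)\le U_0^4 .$$

The left inequality gives $r^2\le1/(1+a)$. The right one gives $r(1-r)\le a$, hence $1-r\le ae^p$. This proves (7).

*Step 2: nondegeneracy.* Suppose that $z\ne0$ is even, square summable, and $(K+a-3U^2)z=0$. We may take $z$ positive in the tail. Pairing with $U$ gives $\sum U^3z=0$, so there is a last index $N\ge0$ with $z_N\le0$.

The sequence $d_n=U_{n-1}-U_n$ solves $(K+a)d=\bar qd$, where $\bar q_n=U_{n-1}^2+U_{n-1}U_n+U_n^2$. For $n\ge1$ we have $d_n>0$ and $\bar q_n>3U_n^2$. Equation (5) yields

$$
0<\sum_{n>N}(\bar q_n-3U_n^2)z_nd_n=\tfrac12(z_Nd_{N+1}-d_Nz_{N+1}). \tag{8}
$$

For $N\ge1$ the right side is negative, so $N=0$. Then $d_0=-d_1$ and $z_1=(r-2U_0^2)z_0$, with $z_0<0$. Equation (8) gives $2(\bar q_1-3U_1^2)z_1<z_0+z_1$. It follows that $2U_0^2>1+r$ and $2(\bar q_1-3U_1^2)<1$.

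The first inequality implies $r(1+r)<2U_0U_1<1$. Therefore

$$2(\bar q_1-3U_1^2)=2U_0^2(1-r)(1+2r)>1+r(2-r-2r^2)>1,$$

which contradicts the second. The operator $K+a-3U^2$ is a compact perturbation of $K+a$, so it is invertible on even sequences.

A solution of the stated shape exists for some $a$ [8,11]. The shape persists under small perturbations, by the tail estimate. By Step 1, such solutions form a compact set when $a$ ranges over a compact subset of $(0,\infty)$. The implicit function theorem therefore gives a smooth curve of solutions for all $a>0$. Fix one such curve, and denote its slopes by $S^{(a)}$.

*Step 3: comparison.* We have $2\rho_nu_n^2=2(1+a)-e^{-s_n}-e^{s_{n-1}}$, with $s_{-1}=-s_0$. Substitution gives

$$
\mathcal N_a[s]_n:=e^{s_n-s_{n+1}}-e^{s_{n-1}-s_n}-4(1+a-\cosh s_n)\sinh s_n=2u_nu_{n+1}(\rho_n-\rho_{n+1}). \tag{9}
$$

This expression decreases in $s_{n\pm1}$, and $\mathcal N_a[S^{(a')}]=4(a'-a)\sinh S^{(a')}$.

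Let $\rho$ be nonincreasing, so that $\mathcal N_a[s]\ge0$. If some $s_n$ vanished, Eq. (9) would force all later slopes to vanish. Hence $\inf_{n\ge0}s_n>0$, and $S^{(a')}<p(a')<s$ for small $a'$.

Now increase $a'$. As long as $a'<a$, the two sequences have different limits, so a first contact could occur only at a finite $n$. At such a contact $\mathcal N_a[s]_n\le\mathcal N_a[S^{(a')}]_n<0$, which is impossible. Thus $s\ge S^{(a)}$.

If $\rho$ is nondecreasing, start from large $a'$, where $S^{(a')}\ge\frac12\ln(1+a')>s$, and decrease $a'$. The same argument gives $s\le S^{(a)}$. Taking $\rho=1$ proves uniqueness. ∎

### B. The exact existence region for $-1\le\beta<0$

Let $-b_*<0$ be the lowest eigenvalue of $\kappa K-\gamma U^2$, and let $g$ be its positive even eigenfunction, with $g_0=1$. By Eq. (6), $h_n[g]>0$, so $g$ is strictly decreasing. Put $\mu_*=b_*+2/m$.

**Theorem 1.** *Let $0<\gamma\le1$ and $m\ge\gamma$. A fundamental soliton exists if and only if*

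$$
\begin{cases}0<b<b_*(a)&\text{for }\gamma<1,\\ a<b<b_*(a)&\text{for }\gamma=1,\ m>1,\\ b=a&\text{for }\gamma=m=1.\end{cases} \tag{10}
$$

*It can be chosen with both components strictly decreasing, and with $v$ log-concave when $mb\ge a$.*

The boundary is easy to locate. For $m=1/\gamma$ it is exactly $b_*=\gamma a$. In general, comparison with a single-site potential gives

$$
0<b_*-\Big(\sqrt{\kappa^2+\gamma^2U_0^4}-\kappa\Big)<\gamma U_1^2<\frac{\gamma}{4a},\qquad 1+a-\frac1{2a}<U_0^2<1+a. \tag{11}
$$

The theorem changes the picture of Ref. [5] in three respects.

- At $\beta=-1/2$, $m=1$, $\lambda=-4$, Eq. (11) gives $3.63<\mu_*<3.73$. The solitons at $\mu=2.6$ and $3.55$ were assigned there to different regions. In fact, every $\mu\in(2,\mu_*)$ carries a soliton.
- For $m=1$ and $\beta\downarrow-1$, the region does not shrink onto the line $\mu=2-\lambda$. It grows and fills the wedge $2<\mu<2-\lambda$.
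- For $-1<\beta<0$ and $m\to\infty$, the region does not collapse to a curve, since $b_*$ increases to $\gamma U_0^2$.

The case $\gamma=m=1$ is immediate. Then $W=V$, so $u$ and $v$ are ground states of the same operator, and $b=a$. Conversely, $(U\cosh\theta,U\sinh\theta)$ is a solution for any $\theta>0$. We exclude this case in the rest of the proof.

#### 1. Monotonicity of the amplitude ratio

Put $w=v/u$, $\alpha=\gamma m-1$, $c=mb-a$ and $c_*=mb_*-a$. Equations (2) give

$$
f:=\frac{Kv}{v}-\frac{Ku}{u}=u^2G(w)-c,\qquad G(w)=\alpha-(m-\gamma)w^2. \tag{12}
$$

The function $G$ is nonincreasing because $m\ge\gamma$. The pair $(U,g)$ obeys the same relation, with $G\equiv\alpha$ and with $c_*$ in place of $c$. Since $\sum fuv=0$, the condition $\alpha\le0$ implies $c\le0$. Likewise, $c_*$ has the sign of $\alpha$.

**Lemma 3.** *For a fundamental soliton, $w$ is nondecreasing if $c\le0$, and nonincreasing if $c\ge0$. The same holds for $g/U$, with $c_*$ in place of $c$.*

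*Proof.* We have

$$2v_nf_n=u_{n+1}(w_n-w_{n+1})+u_{n-1}(w_n-w_{n-1}).$$

Let $c\ge0$, and suppose that $w$ increases strictly along a maximal run starting at $n_1\ge0$. Then $f_{n_1}<0$.

The run contains a site $n_2>n_1$ with $f_{n_2}>0$. If the run is finite, take its end. If it is infinite, note that $\sum_{n>n_1}fuv>0$ by Eq. (5).

At that site $u^2G(w)>c\ge0$. Since $u_{n_1}\ge u_{n_2}$ and $G(w_{n_1})\ge G(w_{n_2})>0$, we get $f_{n_1}>0$, a contradiction. For $c\le0$, apply the same argument to a decreasing run. The proof for $g/U$ is identical. ∎

The first of Eqs. (2) has the form required in Lemma 2, with $\rho=1-\gamma w^2$. Hence $u/U$ is nonincreasing for $c\le0$, and nondecreasing for $c\ge0$.

If $c\ge0$, then $f_0\ge0$. This forces $m>\gamma$ and

$$
w_n^2\le\omega:=\frac{\gamma m-1}{m-\gamma}\le\gamma, \tag{13}
$$

with $\omega<\gamma$ when $\gamma<1$. In particular, $V\ge0$ in this case.

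#### 2. Necessity

Pair the equation for $v$ with $g$, and use Eq. (3):

$$
(b-b_*)\sum vg=\gamma\sum(W-U^2)vg-(1-\gamma^2)\sum v^3g. \tag{14}
$$

Put $\xi=u/U$ and $\zeta=w\,g/U$. Since $(W-U^2)uU=UKu-uKU$, summation by parts gives

$$
\sum(W-U^2)vg=\frac12\sum_{n\in\mathbb Z}U_nU_{n+1}(\xi_{n+1}-\xi_n)(\zeta_{n+1}-\zeta_n). \tag{15}
$$

The boundary terms are $O(v_ng_n)$ and vanish at infinity. There are three cases.

- If $\alpha\le0$, then $c,c_*\le0$. So $\zeta$ is nondecreasing and $\xi$ is nonincreasing.
- If $\alpha>0$ and $c>0$, then $c_*>0$. So $\zeta$ is nonincreasing and $\xi$ is nondecreasing.
- If $\alpha>0$ and $c\le0$, then $mb\le a<mb_*$, and nothing more is needed.

In the first two cases every term on the right of Eq. (15) is nonpositive. Thus $b<b_*$ when $\gamma<1$.

Now let $\gamma=1<m$, so that $W=V$. Using $u$ as a trial function for $\kappa K-W$ gives $b>a$. Hence $c>0$, and $w$ and $\zeta$ decrease strictly in the tail. If the sum (15) vanished, $\xi$ would be constant in the tail. Then $W=U^2$ there, that is, $(1-w^2)\xi^2=1$. This would make $w$ constant in the tail, a contradiction. So again $b<b_*$.

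#### 3. Preservation of the single-peak shape

**Lemma 4.** *Let $(u,v)$ be a fundamental soliton, and assume that $v$ is log-concave if $c\ge0$. Then $u$ and $v$ are strictly decreasing. If $c\ge0$, then $h_n[u]>0$ and $h_n[v]>0$ for all $n$.*

*Proof.* For $c\le0$, Lemma 2 shows that $u$ is strictly decreasing. If $v_n=v_{n+1}$, then $(Kv)_n\le0\le(Kv)_{n+1}$, so $V_n\le V_{n+1}$. This contradicts $u_n>u_{n+1}$.

For $c\ge0$, write $h=h[u]$ and $k=h[v]$. Equations (3) and (6) give

$$h_n-h_{n+1}=2(1-\gamma^2)u_nu_{n+1}(u_n^2-u_{n+1}^2)+\gamma\kappa\,\frac{k_n-k_{n+1}}{w_nw_{n+1}} .$$

Sum from $n$ to infinity. The boundary term at infinity vanishes because $k_j/(w_{j-1}w_j)\le u_j^2$. Dropping the nonnegative boundary term at $n$, we obtain

$$
h_n\ge2(1-\gamma^2)\sum_{j\ge n}u_ju_{j+1}(u_j^2-u_{j+1}^2)+\gamma\kappa\sum_{j>n}k_j\Big(\frac1{w_jw_{j+1}}-\frac1{w_{j-1}w_j}\Big). \tag{16}
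$$

All terms are nonnegative, by Lemma 3. For $\gamma<1$ the first sum is positive. For $\gamma=1$ we have $c>0$, so $w\to0$, and both $w$ and $V=(\gamma-w^2)u^2$ decrease strictly in the tail. Then $k_j>0$ there by Eq. (6), and the second sum is positive.

Thus $h_n>0$. It follows that $u$ and $v=wu$ are strictly decreasing, and that $k_0>0$.

Suppose that $k_n=0$ for some $n\ge1$. Since $k_{n\pm1}\ge0$, Eq. (6) gives $V_{n\pm1}\ge V_n\ge0$. Using $v_{n-1}v_{n+1}=v_n^2$, we find

$$\gamma^2u_{n-1}^2u_{n+1}^2\ge(V_n+v_{n-1}^2)(V_n+v_{n+1}^2)\ge(V_n+v_n^2)^2=\gamma^2u_n^4 .$$

This contradicts $h_n>0$. ∎

#### 4. Sufficiency

Fix $a$, and fix $b_0$ in the interval (10). Write $v=\sqrt\tau\,y$, and treat $b$ as an unknown:

$$
u=(K+a)^{-1}(u^3-\gamma\tau y^2u),\qquad y=(\kappa K+b)^{-1}(\gamma u^2y-\tau y^3),\qquad y_0=1. \tag{17}
$$

We work with $b>b_0/2$, and with even sequences in the norm $\sup_ne^{\delta|n|}|y_n|$, where $0<\delta<\min\{p(a),p(mb_0/2)\}$. The resolvents are bounded in this norm and the cubic terms are compact. So Eqs. (17) have the form "identity minus compact" in $(u,y,b)$.

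Let $\mathcal K$ be the set of solutions $(u,y,b,\tau)$ such that:

- $\tau\ge0$ and $b\ge b_0$;
- $u$ and $y$ are positive and strictly decreasing;
- $h_n[y]>0$ for all $n$ whenever $c\ge0$.

The only point of $\mathcal K$ with $\tau=0$ is $(U,g,b_*,0)$. It is nondegenerate, by Lemma 1 and the simplicity of the eigenvalue $-b_*$. Its Leray-Schauder index is therefore $\pm1$.

*The set $\mathcal K$ is compact.* By the necessity part, $b\le b_*$. We first bound the slopes of $u$ from below, for $\tau>0$.

For $c\le0$, Lemma 2 gives $s_n\ge S_0$. For $c\ge0$ we have $s_0\le s_n\le S_n<p$, and it suffices to bound $s_0$. If $\gamma<1$, Eq. (16) gives $h_0\ge(1-\gamma^2)u_0^4/(1+a)$. Since $u_0^2\ge a$, this yields

$$1-e^{-2s_0}\ge(1-\gamma^2)a/(1+a).$$

If $\gamma=1$, the inequality $f_0\ge0$ gives

$$1-e^{-s_0}=W_0-a\ge m(b_0-a)/(m-1).$$

Next we bound $u_0$. For $\gamma<1$, Eqs. (3) and (4) give $(1-\gamma^2)u_0^2<1+a$. For $\gamma=1$, suppose that $u_0\to\infty$ along a sequence. Since $0\le s_n\le p$, a subsequence of $u/u_0$ converges pointwise to a positive $\bar u$. Since $0\le W<1+a$, we have $w\to1$ pointwise, so $f=(m-1)W-c\to0$. In the limit,

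$$K\bar u=\frac{m(b-a)}{m-1}\,\bar u>0 .$$

This is impossible, because a positive concave sequence on $\mathbb Z$ is constant.

Thus $u$ is uniformly bounded and decays uniformly exponentially, and $\tau\le\gamma u_0^2$ is bounded. The maximum principle, with $y\le1$ and $V\le\gamma u^2$, gives uniform exponential decay of $y$. The tail estimate then makes both decay rates uniformly larger than $\delta$. So $\mathcal K$ is relatively compact.

Any limit point has $u_0^2\ge a$ and $y_0=1$, and is therefore positive. If $\tau=0$, it is $(U,g,b_*,0)$. If $\tau>0$, it belongs to $\mathcal K$ by Lemma 4. For $c>0$, the log-concavity required there is inherited from the approximating sequence. For $c=0$, it holds because Lemmas 2 and 3 make $u$ and $v$ multiples of $U$.

*The shape conditions are open among solutions with $\tau\ge0$.* On finitely many sites they persist by continuity. In the tail, positivity and strict decrease persist by the tail estimate.

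It remains to check that $h_n[y]>0$ for $n\ge N$, for nearby solutions with $\tau>0$ and $c\ge0$, with $N$ fixed. By Eq. (6), it suffices that $V=(\gamma-w^2)u^2$ decrease strictly there. There are two cases.

- If the reference solution has $\tau=0$ or $c>0$, then $w_N$ can be made small, and $w_n\le w_N$ by Lemma 3.
- If it has $\tau>0$ and $c=0$, then $\gamma<1$ and $w^2\le\omega<\gamma$. The tail estimate makes $w_{n+1}/w_n$ uniformly close to $1$.

In both cases $V_{n+1}/V_n$ is uniformly close to $e^{-2p}<1$, as required.

*Conclusion.* Suppose that $\mathcal K$ contains no point with $b=b_0$. Then it is a compact, isolated part of the solution set in $\tau\ge0$. Choose a bounded neighborhood of $\mathcal K$ whose closure contains no other solutions. By homotopy invariance [12], the Leray-Schauder degree on its $\tau$-slices is constant. But this degree is $\pm1$ at $\tau=0$ and zero at large $\tau$.

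Hence $\mathcal K$ contains a solution with $b=b_0$. It has $\tau>0$, because $b_0\ne b_*$. Theorem 1 is proved. ∎

### C. Strong repulsion, $\beta<-1$

**Theorem 2.** *Let $\gamma>1$ and $m>0$.*

*(i) A strictly decreasing fundamental soliton exists whenever $a>1/2$ and*

$$
\gamma(1+a)<b\le\tfrac1{27}(\gamma-\gamma^{-1})(1+a)(1+4a)^2-\kappa. \tag{18}
$$

*(ii) Every fundamental soliton has $b>\gamma a-\kappa$. For each $a$, the values of $b$ that carry a fundamental soliton are bounded above.*

*(iii) As $a\to\infty$, the infimum and supremum of these values are*

$$b_{\min}=\gamma a+O(1),\qquad b_{\max}=\tfrac{16}{27}(\gamma-\gamma^{-1})a^3+O(a^2).$$

*Proof.* (i) Consider sequences $r_n\in[0,\bar r]$ and $r_n'\in[0,\kappa/(\kappa+b)]$, $n\ge0$, where $\bar r=3/(1+4a)<1$. They form a convex set, compact in the product topology.

Given such sequences, put $W_0=1+a-r_0$ and $V_0=b+\kappa-\kappa r_0'$. Determine $u_0,v_0$ from Eq. (3). Both squares are positive, since $b>\gamma(1+a)$. Extend the fields by $u_{n+1}=r_nu_n$ and $v_{n+1}=r_n'v_n$.

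Condition (18) gives $u_0^2\le\gamma(b+\kappa)/(\gamma^2-1)\le(1+a)/(3\bar r^2)$. Hence $W_n\le(1+a)/3$ and $V_n<b/3$ for $n\ge1$. The continuous map

$$r_n\mapsto\frac1{2(1+a-W_{n+1})-r_{n+1}},\qquad r_n'\mapsto\frac{\kappa}{2(b+\kappa-V_{n+1})-\kappa r_{n+1}'}$$

therefore sends the set into itself, and its values are positive. By the Schauder-Tychonoff theorem it has a fixed point, which solves Eqs. (2).

(ii) Equations (3) and (4) give $\gamma a\le\gamma W_0<V_0<b+\kappa$. They also give $v_0^2<(b+\kappa)/(\gamma^2-1)$.

Let $b>1$, and let $N$ be the last site with $V_N\ge b-b^{2/3}$. The equation for $v$ at $N+1$ gives $v_{N+1}\le\kappa v_0b^{-2/3}$. Thus $\gamma v_{N+1}^2\le Cb^{-1/3}$, with $C=C(\gamma,m)$. The equation for $u$ at the same site gives

$$u_N\le2\big(1+a+Cb^{-1/3}-u_{N+1}^2\big)u_{N+1}\le\frac4{3\sqrt3}\big(1+a+Cb^{-1/3}\big)^{3/2}.$$

Since $(\gamma^2-1)u_N^2=\gamma V_N-W_N$, we obtain

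$$
\gamma(b-b^{2/3})\le1+a+\tfrac{16}{27}(\gamma^2-1)\big(1+a+Cb^{-1/3}\big)^3. \tag{19}
$$

This bounds $b$. Part (iii) follows from (18), (19) and $b>\gamma a-\kappa$. ∎

## IV. Soliton stability

### A. Formulation of the spectral problem

Write the perturbed fields as

$$\phi=e^{-i\lambda t}(u+\xi_1+i\eta_1),\qquad\psi=(-1)^ne^{-i\mu t}(v+\xi_2-i\eta_2).$$

The linearized equations are $\dot\xi=\mathcal L_-\eta$ and $\dot\eta=-\mathcal L_+\xi$, where

$$
\mathcal L_-=\begin{pmatrix}L_1&0\\0&L_2\end{pmatrix},\qquad 
\mathcal L_+=\mathcal L_-+2\begin{pmatrix}-u^2&\gamma uv\\-\gamma uv&v^2\end{pmatrix}. \tag{20}
$$

Here $L_1=K+a-W$ and $L_2=\kappa K+b-V$ are nonnegative, with kernels spanned by $u$ and $v$. The soliton is *spectrally stable* if the spectrum of this linear system is purely imaginary.

If $\Lambda\ne0$ is in that spectrum, then $-\Lambda^2$ is in the spectrum of $\mathcal M=\mathcal L_-^{1/2}\mathcal L_+\mathcal L_-^{1/2}$, restricted to $u^\perp\oplus v^\perp$. With $B_1=uL_1^{1/2}$ and $B_2=vL_2^{1/2}$,

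$$\mathcal M=\begin{pmatrix}L_1^2-2B_1^*B_1&2\gamma B_1^*B_2\\-2\gamma B_2^*B_1&L_2^2+2B_2^*B_2\end{pmatrix}.$$

The identity $\langle L_1uz,uz\rangle=\frac12\sum u_nu_{n+1}|z_{n+1}-z_n|^2$ gives $\|B_1\|^2\le2u_0u_1$. Similarly, $\|B_2\|^2\le2\kappa v_0v_1$.

Let $\ell_1$ be the bottom of the spectrum of $L_1$ on $u^\perp$, and let $\ell_2=\|L_2\|$. Applying the min-max principle to sequences that vanish at $n=0$ gives $\ell_1\ge a-u_1^2$.

**Lemma 5.** *A fundamental soliton is spectrally stable if*

$$
\ell_1^2-\ell_2^2>\Xi:=4(1+\gamma)(u_0u_1+\kappa v_0v_1). \tag{21}
$$

*Proof.* Choose $\sigma$ such that

$$\ell_2^2+4(1+\gamma)\kappa v_0v_1<\sigma<\ell_1^2-4(1+\gamma)u_0u_1 .$$

Let $J=\mathrm{diag}(1,-1)$. The operator $Q=J(\mathcal M-\sigma)$ is self-adjoint. It is positive definite, by the bounds on $B_1,B_2$ and the Cauchy-Schwarz inequality. Hence $\mathcal M-\sigma=JQ$ is similar to the self-adjoint operator $Q^{1/2}JQ^{1/2}$, and has real spectrum.

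Both diagonal blocks of $\mathcal M$ are nonnegative, and its off-diagonal part is skew-adjoint. Thus $\mathrm{Re}\langle\mathcal Mx,x\rangle\ge0$, which excludes negative spectrum. ∎

### B. An explicit stability region

**Theorem 3.** *Let $-1<\beta<0$, $m\ge|\beta|$, and*

$$
(1+\beta)|\lambda|\ge10(1+1/m). \tag{22}
$$

*Then every fundamental soliton with $mb\le a$, or with log-concave $v$, is spectrally stable.*

By Theorem 1, a stable soliton then exists at every $\mu\in(2/m,\mu_*)$. This includes the limit $\mu\to2/m$, in which the decay rate of the staggered component vanishes. For $|\beta|\le m\le1/|\beta|$, and in particular for $m=1$, the theorem covers all fundamental solitons in the domain (22), because $c\le0$ in that case.

*Proof.* Put $\epsilon=1-\gamma^2$ and $\Gamma=(1-\gamma)a$, so that $10(1+\kappa)\le\Gamma\le\epsilon a\le a$. Equations (3) and (4) give

$$\epsilon u_0^2<1+a,\qquad b+\epsilon v_0^2<\gamma(1+a).$$

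We first show that $u_0u_1\le1/\epsilon$. For $c\le0$, this follows from $u_1/u_0\le U_1/U_0<1/(2a)$. For $c\ge0$, it follows from the first term of Eq. (16) at $n=0$.

Consequently $W_1\le u_1^2\le a/10$, and the equation at $n=1$ gives $u_1\le u_0/(0.9a)$. Combining the two bounds gives $u_1^2\le1/9$. Therefore

$$\ell_1\ge a-\tfrac19\ge0.98a,\qquad\Xi\le4a/\Gamma+4(1+\gamma)\kappa v_0^2 .$$

Let $Z=\sup_n\max(-V_n,0)$, so that $\ell_2\le b+2\kappa+Z$. If $Z>0$, then at a site where it is attained we have $Z\le v_n^2$ and $(b+Z)v_n\le\kappa v_0$. Hence $Z(b+Z)^2\le\kappa^2v_0^2$.

If $b+Z\le a/2$, then $\ell_2\le0.7a$, and

$$\ell_1^2-\ell_2^2\ge0.47a^2>0.4a(1+a)\ge\frac{4a}{\Gamma}\big[1+\kappa(1+a)\big]\ge\Xi .$$

If $b+Z>a/2$, then $Z\le4\kappa^2v_0^2/a^2\le\epsilon v_0^2/25$. It follows that

$$\ell_1-\ell_2\ge\Gamma-2(1+\kappa)+0.96\,\epsilon v_0^2\ge0.8\Gamma+0.96\,\epsilon v_0^2 ,$$

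and hence

$$\ell_1^2-\ell_2^2\ge0.98a\,(0.8\Gamma+0.96\,\epsilon v_0^2)>0.4a+0.4\,\epsilon av_0^2\ge\Xi .$$

In both cases Lemma 5 applies. ∎

### C. The splitting instability and the VK criterion

For $1/m<\gamma<1$ and $b=a/m$, Eqs. (2) have the exact solution

$$
u=\sqrt P\,U,\qquad v=\sqrt R\,U,\qquad P=\frac{1-\gamma\kappa}{1-\gamma^2},\qquad R=\frac{\gamma-\kappa}{1-\gamma^2}. \tag{23}
$$

Here $P-\gamma R=1$, $\gamma P-R=\kappa$ and $R/P=\omega$. By Lemmas 2 and 3, this is the only fundamental soliton on the line $b=a/m$. It is the lattice counterpart of the proportional continuum solution of Ref. [7].

Let $N_u=\sum u_n^2$ and $N_v=\sum v_n^2$. The total effective mass $N_u-mN_v$ is negative when $m\omega>1$, that is, when $\gamma>2m/(1+m^2)$. The idea that its sign controls splitting is due to Ref. [7]. Part (i) below proves this for the lattice solitons (23).

**Theorem 4.** *Fix $m>1$, and consider the solitons (23).*

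*(i) If $\gamma>2m/(1+m^2)$, there is $c_0>0$ such that, for all small $a$, the linearization has a real eigenvalue $\Lambda\ge c_0a$ with an odd eigenfunction. If $\gamma<2m/(1+m^2)$, every positive eigenvalue with an odd eigenfunction is $O(a^{5/4})$ as $a\to0$.*

*(ii) For every $a>0$, there is a positive eigenvalue with an odd eigenfunction when $\gamma$ is close enough to $1$.*

*(iii) For $a\ge2$, the Jacobian $\partial(N_u,N_v)/\partial(\lambda,\mu)$ is nonzero for all $\gamma\in(1/m,1)$.*

*Proof.* We have $L_1=L$ and $L_2=\kappa L$, where $L=K+a-U^2$. In (i) and (ii) we work with odd sequences, on which $L$ is positive definite.

Eliminating $\eta$ and $\xi_2$ shows that $\Lambda>0$ is an eigenvalue exactly when the self-adjoint operator

$$
T(\Lambda)=L-2u^2+\Lambda^2L^{-1}+4\gamma^2uv\,(X+Y)^{-1}uv \tag{24}
$$

has a kernel. Here $X=\kappa L+2v^2$ and $Y=m\Lambda^2L^{-1}$.

The operator $T(\Lambda)$ is a compact perturbation of $L+\Lambda^2L^{-1}\ge2\Lambda$, and it is positive definite for large $\Lambda$. So if $\langle T(\Lambda_0)z,z\rangle<0$ for some $z$, continuity gives an eigenvalue $\Lambda>\Lambda_0$.

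(i) Let $\nu$ be the minimum of $\langle Lz,z\rangle$ under the constraint $\langle U^2z,z\rangle=1$. Take a minimizer $z$ that is nonnegative for $n\ge1$, so that $Lz=\nu U^2z$.

The odd sequence $D_n=U_{n-1}-U_{n+1}$ is positive for $n\ge1$, and satisfies

$$(LD)_n=(U_{n-1}^2+U_{n-1}U_{n+1}+U_{n+1}^2-U_n^2)D_n .$$

Pairing with $z$ gives $3e^{-2p}-1\le\nu\le3e^{2p}-1$. Hence $\nu=2+O(\sqrt a)$.

From $L\ge\nu U^2$ and $L\ge a-U^2$ we get $L\ge a/2$ for small $a$. By Eq. (7), $U_0^2=O(a)$, and therefore

$$I:=\langle L^{-1}z,z\rangle\ge\frac{\|z\|^4}{\nu}\ge\frac1{\nu U_0^4}\ge\frac{\mathrm{const}}{a^2}.$$

We have $X^{-1}uvz=\theta z$, with $\theta=\sqrt{PR}/(\kappa\nu+2R)$. Use the operator inequalities

$$(X+Y)^{-1}\le X^{-1}-X^{-1}YX^{-1}+X^{-1}YX^{-1}YX^{-1},\qquad X^{-1}\le mL^{-1}.$$

They give

$$\langle Tz,z\rangle\le\big[\nu-2P+4\gamma^2\theta\sqrt{PR}\big]+\Lambda^2I\big[1-4\gamma^2\theta^2m+16\gamma^2\theta^2m^3\Lambda^2/a^2\big].$$

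As $a\to0$, the first bracket tends to $2-2P+2\gamma R=0$, and $4\gamma^2\theta^2\to\omega$. If $m\omega>1$, take $\Lambda=c_0a$ with $c_0$ small. Then the second term is below a fixed negative number, and the instability follows.

Now let $m\omega<1$. For any odd $z$, put $F=uvz$ and $z'=\sqrt\omega\,z$ in the inequality

$$4\gamma^2\langle(X+Y)^{-1}F,F\rangle\ge4\gamma\langle F,z'\rangle-\langle(X+Y)z',z'\rangle .$$

Since $P-2\gamma R+\omega R=1-\kappa\omega$, we obtain

$$T(\Lambda)\ge(1-\kappa\omega)(L-2U^2)+(1-m\omega)\Lambda^2L^{-1}.$$

Moreover,

$$L-2U^2\ge\sqrt a\,L+\big[(1-\sqrt a)\nu-2\big]U^2\ge\sqrt a\,L-Ca^{3/2}.$$

The arithmetic-geometric mean inequality now gives $T(\Lambda)\ge C_1a^{1/4}\Lambda-C_2a^{3/2}$ with $C_1>0$. This proves (i).

(ii) The compact operator $L^{1/2}U^2L^{1/2}$ has an eigenvalue $\chi>0$. Hence there is an odd $z\neq0$, depending only on $a$, with $U^2z=\chi L^{-1}z$. Take $\Lambda^2=\chi R(m-1)/m$. Dropping $\kappa L$ from $X$ increases $T$, so

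$$\langle Tz,z\rangle\le\langle Lz,z\rangle+P\Big[-2+\frac{m-1}m\,\omega+\frac{4\gamma^2}{m+1}\Big]\langle U^2z,z\rangle .$$

As $\gamma\to1$, we have $P\to\infty$, and the bracket tends to $-(m-1)^2/[m(m+1)]<0$. So the right side becomes negative.

(iii) We now work with even sequences. Write $\mathcal L_+=\mathrm{diag}(1,\kappa)(L+U^2\mathsf C)$, where

$$\mathsf C=2\begin{pmatrix}-P&\gamma\sqrt{PR}\\-\gamma m\sqrt{PR}&mR\end{pmatrix}.$$

The eigenvalues of $\mathsf C$ are $-2$ and $\nu_*=2(m-\gamma)R>0$. By Lemma 1, $\mathcal L_+$ is invertible, so the soliton continues smoothly in $(a,b)$.

Differentiating Eqs. (2) gives $\mathcal L_+\partial_a(u,v)=-(u,0)$ and $\mathcal L_+\partial_b(u,v)=-(0,v)$. With $\Phi(x)=\langle U,(L+xU^2)^{-1}U\rangle$, it follows that

$$\frac{\partial(N_u,N_v)}{\partial(a,b)}=4mPR\,\Phi(-2)\,\Phi(\nu_*).$$

Clearly $\Phi(\nu_*)>0$. For $a\ge2$, the estimates of Section IV A and Eq. (7) give

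$$L^{1/2}(L-2U^2)L^{1/2}\ge(a-U_1^2)^2-4U_0U_1>0\quad\text{on }U^\perp .$$

Thus $L-2U^2$ is positive definite on $U^\perp$. If $\Phi(-2)=0$, then $(L-2U^2)^{-1}U$ would be a nonzero vector in $U^\perp$ on which this form vanishes. Hence $\Phi(-2)\ne0$. ∎

Theorems 3 and 4 show that the VK Jacobian does not decide stability in this system. Fix any $m>1$, any $\gamma_0\in(1/m,1)$, and $a\ge10(1+\kappa)/(1-\gamma_0)$. The soliton (23) is stable at $\gamma=\gamma_0$ and unstable for $\gamma$ near $1$. Along this path the Jacobian never vanishes, and both components keep the same narrow shape $U$.

The unstable eigenvalue is isolated, so the instability persists in an open set of $(\lambda,\mu)$. It requires $m>1$, and does not conflict with the simulations displayed in Ref. [5], which have $m=1$.

## V. Conclusions

For $-1\le\beta<0$ and $m\ge|\beta|$, we have determined the existence region of fundamental unstaggered-staggered solitons exactly. The proof combines monotonicity of the amplitude ratio, a comparison principle for the slopes, and continuation within a class of single-peak profiles. For $\beta<-1$, the existence interval in $\mu$ is bounded, and at large $|\lambda|$ it extends from about $|\beta\lambda|$ to about $\frac{16}{27}(|\beta|-|\beta|^{-1})|\lambda|^3$. We have also proved spectral stability in the domain (22), and exhibited a splitting instability that the VK criterion misses.

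Several questions remain open. Theorem 1 does not assert uniqueness, and does not cover $m<|\beta|$. For $\beta<-1$, the boundaries are sharp only asymptotically, and stability has not been addressed. The constant in (22) is not optimal, and the full stability diagram, including possible oscillatory instabilities, is not determined. Since the energy is indefinite, nonlinear stability does not follow from our results.
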